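\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\pr}{p_{\mathrm{rad}}}
\newcommand{\pt}{p_{\mathrm{tan}}}
\newcommand{\hr}{\widehat{\rho}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{\bf Maximum compactness of static\\ relativistic elastic balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Alho, Nat\'ario, Pani and Raposo conjectured that a static elastic body with subluminal wave speeds which obeys the energy conditions has compactness $M/R$ at most approximately $0.462$. This conjecture is disproved by a smooth homogeneous ball with $M/R>0.4636$. It is also shown that all such homogeneous balls satisfy $M/R<0.47$. For layered balls the supremum is determined exactly: it exceeds $0.48$ and equals the bound given by the dominant energy condition alone. The proofs extend to general relativity the dynamical systems method of Alho and Calogero for Newtonian elastic balls.
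\end{abstract}

\section{Introduction and main results}

In general relativity, with $G=c=1$, the energy density $\rho$ and the principal pressures $\pr,\pt$ of a static, spherically symmetric body obey
\begin{equation}\label{TOV}
\frac{d\pr}{dr}=\frac2r(\pt-\pr)-(\rho+\pr)\frac{m+4\pi r^3\pr}{r(r-2m)},\qquad
m(r)=4\pi\int_0^r\rho(\bar r)\,\bar r^2\,d\bar r .
\end{equation}
The body ends at the radius $R$ where $\pr$ vanishes, and its compactness is $M/R$, where $M=m(R)$.

How close $M/R$ can come to the black hole value $1/2$ depends on the matter. For fluids with nonincreasing density Buchdahl proved $M/R\leq 4/9$~\cite{Bu}, and a subluminal sound speed lowers this to the numerically computed value $0.364$~\cite{FSYN}. Sharp bounds for anisotropic matter are due to Andr\'easson~\cite{An} and to Karageorgis and Stalker~\cite{KaSt}. In particular, the dominant energy condition and $\pr\geq0$ give $M/R\leq C_*\approx0.4815$~\cite{KaSt}. These two works treat $\rho,\pr,\pt$ as free functions, and so do not tell which values are reached by an actual material.

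The subject of this paper is elastic matter. A homogeneous isotropic elastic material is specified by its energy density $\hr(n_1,n_2,n_3)$, a smooth symmetric function of the principal linear particle densities $n_i>0$. The principal pressures, and the speeds $c_{ij}$ of waves travelling along the $i$-th axis and polarized along the $j$-th axis, are~\cite{KS1}
\begin{equation}\label{speeds}
p_i=n_i\partial_i\hr-\hr,\qquad
c_{ii}^2=\frac{n_i\partial_ip_i}{\hr+p_i},\qquad
c_{ij}^2=\frac{n_j^2(p_j-p_i)}{(\hr+p_j)(n_j^2-n_i^2)}\quad(i\neq j).
\end{equation}
The last formula is extended by continuity to $n_i=n_j$. In spherical symmetry $n_1=n_r$, $n_2=n_3=n_t$, $\pr=p_1$ and $\pt=p_2$. For a flat reference configuration,
\begin{equation}\label{kin}
r\frac{dn_t}{dr}=\frac{n_r}{\sqrt{1-2m/r}}-n_t .
\end{equation}
The Euler variables of~\cite{AC,ANPR} are $\delta=n_rn_t^2$ and $\eta=n_t^3$. There are five distinct principal speeds: $c_{11},c_{22},c_{12},c_{21},c_{23}$.

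\begin{definition}\label{ball}
A homogeneous elastic ball of radius $R$ consists of a material $\hr$ and positive functions $n_r,n_t\in C^1([0,R])$ such that
\begin{itemize}
\item[(i)] $2m<r$, and \eqref{TOV} and \eqref{kin} hold for $0<r\leq R$,
\item[(ii)] $\pr>0$ on $[0,R)$ and $\pr(R)=0$,
\item[(iii)] $n_r(0)=n_t(0)$.
\end{itemize}
A layered elastic ball is defined in the same way, except that the material may change at finitely many radii, across which only $m$, $\pr$ and $n_t$ need be continuous. A ball is called admissible if at each of its points
\begin{itemize}
\item[(iv)] $|p_i|\leq\rho$, $\rho+p_i>0$ and $\rho+\pr+2\pt\geq0$,
\item[(v)] $0\leq c_{ij}^2\leq1$ for all $i,j$.
\end{itemize}
\end{definition}

Conditions (iv) and (v) are the physical admissibility conditions of Alho, Nat\'ario, Pani and Raposo~\cite{ANPR}. These authors searched numerically a two-parameter family of materials with luminal longitudinal waves and found admissible balls up to $M/R\approx0.462$. They conjectured that no admissible static elastic object is more compact. To our knowledge the best rigorous upper bound has so far been $C_*$. Rigorous constructions of relativistic elastic bodies are available for weak fields~\cite{ABS}, while the strong field regime has been explored mainly through numerics and special exact solutions~\cite{AnCa,ANPR,KS3}.

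The first main result shows that the conjecture fails already for homogeneous balls.

\begin{theorem}\label{example}
There exist a smooth material and an admissible homogeneous ball of this material with
\[
M/R>0.4636 .
\]
The functions $\rho,\pr,\pt,n_r,n_t$ are analytic in $r^2$. Moreover $0\leq\pr\leq\pt<\rho$ and $0<c_{ij}^2\leq1$ hold throughout the ball.
\end{theorem}

The second result shows that for homogeneous balls the conjectured constant is nevertheless correct to within two percent.

\begin{theorem}\label{upper}
Every admissible homogeneous elastic ball satisfies $m(r)/r<0.47$ for $0<r\leq R$.
\end{theorem}

For bodies made of more than one material the conjecture fails by a wider margin, and the optimal constant can be identified. The number $C_*$ is defined in~\eqref{Cstar} below.

\begin{theorem}\label{layered}
The supremum of $M/R$ over admissible layered elastic balls equals $C_*$, and
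\[
\frac{12}{25}<C_*\leq\frac{1+\sqrt2}{5}.
\]
It is approached by balls with a stiff fluid core and a crust of the fixed material
\begin{equation}\label{crust}
\hr=2(n_1^2+n_2^2+n_3^2)+(n_1n_2n_3)^2-1 .
\end{equation}
In these balls the wave speeds are real and at most $1$ in every direction of propagation.
\end{theorem}

{\it Remark.} Theorem~\ref{example} controls the five principal speeds, as the conjecture requires. It makes no claim about oblique directions. Theorem~\ref{upper} uses only (iv) and the bounds on $c_{12}$, so it also holds under any stronger notion of causality. The exact supremum for homogeneous balls, which lies in $(0.4636,0.47]$, is not determined here. Stability is not discussed.

{\it Remark.} The material~\eqref{crust} belongs to the family of~\cite{ANPR}, with their parameters $\gamma=2$, $\epsilon=1/3$, $\theta=0$. It is stress free at $n_i=1$, with positive shear and bulk moduli there. The upper bound in Theorem~\ref{layered} is that of~\cite{KaSt}, and the value $12/25$ is known for infinitely thin shells~\cite{FHK}. What is new in that theorem is the realization of $C_*$ by causal materials.

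The method comes from the work of Alho and Calogero on Newtonian balls~\cite{AC}. In Euler variables the static equations become an autonomous dynamical system. The regular solution is the orbit leaving a fixed point, it is controlled by invariant regions, and it is cut off where $\pr=0$. We add two ingredients.

The first is an a priori inequality, Lemma~\ref{thetalemma}, which turns the bounds $0\leq c_{12}^2\leq1$ into an upper bound on the tangential pressure of a homogeneous ball. This gives Theorem~\ref{upper}.

The second is to reverse the order of the construction. We close the system by prescribing $c_{12}=1$ and a constant ratio $\pt/\rho$ close to $1$. The material is built afterwards, along the resulting orbit. This gives Theorem~\ref{example}.

Theorem~\ref{layered} follows from the flow on an invariant boundary of the state space. All decimal coefficients in the polynomials below are exact, and no step relies on numerical integration.

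\section{Dimensionless variables and a priori bounds}\label{apriori}

Let
\begin{gather*}
u=\frac mr,\qquad x=\sqrt{1-2u},\qquad s=1-x,\qquad q=\frac{n_r}{n_t},\\
(W,P,Q)=4\pi r^2(\rho,\pr,\pt),\qquad k=\frac{u+P}{x}.
\end{gather*}
Thus $2u=s(2-s)$ and $P=xk-u$. A dot denotes $rx\,d/dr$, and $\sigma$ denotes the corresponding time variable. The center corresponds to $\sigma\to-\infty$, where $s,k\to0$. Equations~\eqref{TOV} and~\eqref{kin} read
\begin{equation}\label{dots}
\dot s=W-u,\qquad \dot p_{\mathrm{rad}}=2x(\pt-\pr)-(\rho+\pr)k,\qquad \dot n_t=(q-x)n_t .
\end{equation}
Given the first of these, the second is equivalent to
\begin{equation}\label{kdot}
\dot k=W-u+2Q-k^2 .
\end{equation}
In a homogeneous ball the chain rule also gives
\begin{equation}\label{chain}
\dot\rho=(\rho+\pr)\frac{\dot n_r}{n_r}+2(\rho+\pt)\frac{\dot n_t}{n_t}.
\end{equation}

\subsection*{The dominant energy condition}

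The function $V=k-3s$ satisfies
\begin{equation}\label{Vdot}
\dot V=2(Q-W)+2u-k^2 .
\end{equation}
For the stiff fluid, $W=P=Q$, we obtain the planar system
\begin{equation}\label{stiff}
\dot s=xk-2u,\qquad \dot V=2u-k^2 .
\end{equation}
The origin is a saddle with eigenvalues $2$ and $-1$. The regular solution is the unstable orbit with $k\sim4s>0$, and on it both right-hand sides are initially positive.

Follow this orbit while $k^2<2u$, that is, while $x^2+k^2<1$. At a zero of $\dot s$ we would have $\ddot s=x\dot V>0$, so $\dot s$ stays positive. Since $V>0$, we have $x>4/5$ and $k<3/5$. The closure of this region contains no fixed point with $V>0$. Hence the orbit reaches $k^2=2u$ in finite time, at a point $(s_*,k_*)$ where $\dot s=k(x-k)>0$. Set
\begin{equation}\label{Cstar}
V_*=k_*-3s_*,\qquad x_*=\frac{3+V_*-\sqrt{(3+V_*)^2-5}}{5},\qquad C_*=\frac{1-x_*^2}{2}.
\end{equation}
On the unit circle $k+3x\leq\sqrt{10}$, so $0<V_*\leq\sqrt{10}-3$. This gives the bounds on $C_*$ stated in Theorem~\ref{layered}.

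The next lemma is the bound of~\cite{KaSt}. We include a proof because we need it in this form.

\begin{lemma}\label{declemma}
Consider a solution of~\eqref{TOV} on $(0,r_*]$ with bounded, piecewise continuous $\rho,\pt$ and continuous $\pr$. If $0\leq P\leq W$ and $Q\leq W$, then $k\leq3s+V_*$ and $x\geq x_*$.
\end{lemma}

\begin{proof}
The arc of~\eqref{stiff} just described is a graph $V=\Phi(s)$ over $[0,s_*]$, with $\Phi'\geq0$ and $\Phi'(s_*)=0$. Put $\Phi=V_*$ for $s>s_*$.

The concave function $2u-(3s+V_*)^2$ vanishes at $s_*$. Its derivative there is nonpositive, because the arc is tangent to the line $V=V_*$ and meets the circle from inside. So this function is nonpositive for $s\geq s_*$.

By~\eqref{Vdot} and $\dot s\geq P-u=xk-2u$,
\[
(V-\Phi(s))^{\textstyle\cdot}\leq 2u-k^2-\Phi'(s)(xk-2u).
\]
The right-hand side is nonpositive at $k=3s+\Phi(s)$ and is nonincreasing in $k\geq0$. As $V-\Phi(s)\to0$ at the center, it follows that $V\leq\Phi(s)\leq V_*$. Finally $P\geq0$ gives $k\geq u/x$. Therefore $5x^2-2(3+V_*)x+1\leq0$, which implies $x\geq x_*$.
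\end{proof}

\subsection*{An inequality for homogeneous balls}

Define
\begin{equation}\label{Xidef}
\Xi=\frac{W+P}{q},\qquad \vartheta=k+2s-\Xi .
\end{equation}

\begin{lemma}\label{thetalemma}
Consider a solution of~\eqref{dots} and~\eqref{chain} which is $C^1$ on $[0,r_*]$ and has $\rho,\pr\geq0$. Then
\begin{equation}\label{thetadot}
\dot\vartheta=s(2k-s)-(x+k)\vartheta,
\end{equation}
and $\vartheta\geq0$. That is, $\Xi\leq k+2s$.
\end{lemma}

\begin{proof}
Let $h=\rho+\pr$. Adding~\eqref{chain} to the second equation in~\eqref{dots} gives
\[
\dot h=h\,\frac{\dot n_r}{n_r}+2q(\rho+\pt)-(2x+k)h .
\]
Since $\dot q/q=\dot n_r/n_r-(q-x)$, the term $\dot n_r$ cancels in the derivative of $\Xi=4\pi r^2h/q$, and
\begin{equation}\label{Xidot}
\dot\Xi=3W+P+2Q-(x+k)\Xi .
\end{equation}
Subtract this from $\dot k+2\dot s=3W+2Q-3u-k^2$. Both $W$ and $Q$ drop out, and~\eqref{thetadot} follows.

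Because $k\geq u/x\geq s\geq0$, equation~\eqref{thetadot} shows that $\vartheta$ increases wherever it is negative. Since $\vartheta\to0$ at the center, it is never negative.
\end{proof}

{\it Remark.} Equation~\eqref{Xidot} is a relativistic counterpart of the divergence identity of homogeneous elasticity used by Ball~\cite{Ball} and by Knops and Stuart~\cite{KnSt}. The function $\Xi$ may jump at an interface between two materials. This is the source of the difference between Theorems~\ref{upper} and~\ref{layered}.

\section{Proof of Theorem~\ref{example}}

For a parameter $\gamma\in(1,2]$ we impose
\begin{equation}\label{closure}
\rho+\pt=\gamma\rho,\qquad \rho+\pr=\gamma q^2\rho .
\end{equation}
By~\eqref{speeds}, these relations say that $\pt=(\gamma-1)\rho$ and $c_{12}=c_{21}=1$. Consider the autonomous system
\begin{equation}\label{dyn}
\dot s=W-u,\qquad \dot W=W\big[2x+\gamma(2y-q^2e)\big],\qquad \dot q=-q(y+e),
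\end{equation}
in which
\begin{equation}\label{yedef}
y=q-x,\qquad k=\frac{u+(\gamma q^2-1)W}{x},\qquad
e=\frac{qk-2(1-q^2)-2(2-\gamma)qy}{q(1+\gamma q^2)} .
\end{equation}
Given an orbit, define $n_t$ by $\dot n_t=yn_t$ and put $n_r=qn_t$. Then
\begin{equation}\label{rhodot}
\dot n_r=-en_r,\qquad \dot\rho=\gamma\rho\,(2y-q^2e),
\end{equation}
so~\eqref{chain} holds. Moreover $\pr=(\gamma q^2-1)\rho$ satisfies
\[
\frac{\dot p_{\mathrm{rad}}}{\gamma\rho}=-2q^2(y+e)+(\gamma q^2-1)(2y-q^2e)=2x(1-q^2)-q^2k ,
\]
by the definition of $e$. Hence~\eqref{dots} holds too. Finally set
\begin{equation}\label{Tj}
T=\frac{q^2e}{y},\qquad j=\gamma-\frac{2}{2-T}.
\end{equation}
We shall deduce Theorem~\ref{example} from the following statement about~\eqref{dyn}.

\begin{theorem}\label{orbit}
Let $\gamma<2$ be sufficiently close to $2$. The system~\eqref{dyn} has an orbit leaving the fixed point $(s,W,q)=(0,0,1)$ into $W>0$, along which $\pr$ first vanishes at a finite radius $R$, with $M/R>0.4636$. The functions $\rho,q,n_t,y/r^2,T$ are analytic in $r^2$ on $[0,R^2]$, and there
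\begin{equation}\label{orbitbounds}
\rho>0,\qquad y/r^2>0,\qquad 0<T<2,\qquad j>-1 .
\end{equation}
In addition $j(0)<-1/2$.
\end{theorem}

\subsection*{Proof of Theorem~\ref{example}}

Normalize $n_t(0)=2$. By~\eqref{dyn} and~\eqref{orbitbounds}, $q$ decreases strictly from $1$, and $\pr\geq0$ gives $q^2\geq1/\gamma>1/2$. Thus $0\leq\pr\leq\pt<\rho$, and (iv) holds. It remains to construct the material.

Let $I=n_1^2+n_2^2+n_3^2$. Along the orbit $\dot I=2n_t^2y(2-T)$, so $dI/d(r^2)>0$ on $[0,R^2]$. Therefore $\rho=F(I)$ for a smooth function $F$, which we extend smoothly to $(0,\infty)$. As $I\geq12$ on the orbit, we may arrange that $F(3)=2F'(3)>0$. This makes the state $n_i=1$ stress free. From~\eqref{rhodot}, along the orbit,
\[
F'=\frac{\gamma\rho}{2n_t^2},\qquad \frac{2n_t^2F''}{F'}=\frac{\gamma(2-T)y-2y}{(2-T)y}=j .
\]
The material $F(I)$ has $\hr+p_i=2F'n_i^2$, so it reproduces~\eqref{closure}. Its speeds along the orbit are
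\[
c_{11}^2=1+q^2j,\qquad c_{22}^2=1+j,\qquad c_{ij}^2=1\quad(i\neq j).
\]
The first two are too large where $j>0$. We correct them without changing the density or the pressures on the orbit.

Let $\chi(j)$ be the convolution of $j_+=\max(j,0)$ with an even nonnegative mollifier supported in $[-\frac12,\frac12]$. Then
\[
j_+\leq\chi\leq j_++\tfrac14,\qquad \chi=0\ \text{ for } j\leq-\tfrac12,\qquad \chi=j\ \text{ for } j\geq\tfrac12 .
\]
Since $T>0$ implies $j<1$, we have $\chi<1$ on the orbit. Also $\chi=0$ near the center. Use the coordinates
\[
X=\ln n_1,\qquad Y=\tfrac12\ln(n_2n_3),\qquad Z=\tfrac12\ln(n_2/n_3).
\]
The coordinate $Y$ is a regular parameter on the orbit, which is thus a curve $X=X_0(Y)$, $Z=0$, with $X_0'=-T/q^2$. We continue it slightly past the surface. Regarding $\rho,q,\chi$ as functions of $Y$, define near this curve
\[
\Psi=-\gamma\rho\,\chi\,\Big[\tfrac12q^2\big(X-X_0(Y)\big)^2+2Z^2\Big].
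\]
The part of the curve on which $\chi\neq0$ has compact closure in the open set $\{n_1<n_2,\ n_1<n_3\}$. Multiply $\Psi$ by a cutoff which equals $1$ near this compact set, is compactly supported in the open set, and is symmetric in $n_2,n_3$. Let $\hr$ be the sum of $F(I)$, this product, and its two images under permutations of the $n_i$. The three corrections have disjoint supports, and $\hr$ is smooth and symmetric.

The correction vanishes on the curve together with its gradient. Hence the orbit is a homogeneous ball of the material $\hr$, and still $c_{12}=c_{21}=1$. Let $h_i=\hr+p_i$ and let $H_{il}$ be the Hessian of $\hr$ in the variables $\ln n_i$. Then~\eqref{speeds} gives
\[
c_{ii}^2=\frac{H_{ii}}{h_i}-1,\qquad c_{23}^2=\frac{H_{22}-H_{23}}{2h_2}\quad\text{at } n_2=n_3 .
\]
On the curve $h_1=\gamma q^2\rho$ and $h_2=\gamma\rho$, and we find
\[
c_{11}^2=1+q^2j-\chi,\qquad c_{22}^2=1+j-\chi\Big(1+\frac{T^2}{4q^2}\Big),\qquad c_{23}^2=1-\chi .
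\]
All three are at most $1$, because $\chi\geq j_+$, and $c_{23}^2>0$. For the positivity of the other two we use $q^2>1/2$ and distinguish three cases.
\begin{itemize}
\item If $j\leq-\frac12$, then $\chi=0$, and both are positive since $j>-1$.
\item If $-\frac12<j<0$, then $T\leq\frac65$ and $\chi\leq\frac14$. So $c_{11}^2\geq\frac14$ and $c_{22}^2\geq\frac12-\frac14\big(1+\frac{18}{25}\big)>0$.
\item If $j\geq0$, then $T\leq1$. So $c_{11}^2\geq\frac34-(1-q^2)j\geq\frac14$ and $c_{22}^2\geq\frac34-\frac12>0$.
\end{itemize}
This proves (v) and the theorem. \qed

\subsection*{Proof of Theorem~\ref{orbit}}

We first study $\gamma=2$ and then perturb.

\medskip\noindent
{\it Step 1: the center.} For $\gamma=2$ the eigenvalues of~\eqref{dyn} at $(0,0,1)$ are $2$, $-1$ and $-7/3$. For $\gamma$ near $2$, one eigenvalue is still exactly $2$ and the others are negative. The same holds in the time $\ln r$, since $x=1$ at the fixed point. By the analytic unstable manifold theorem there is a unique solution tending to the fixed point with $W=r^2+O(r^4)$, and it is analytic in $(r^2,\gamma)$. To leading order,
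\begin{equation}\label{center}
W\sim3s,\qquad k\sim(3\gamma-2)s,\qquad (1+\gamma)e=2\gamma y-3(2-\gamma)s+O(r^4).
\end{equation}
For $\gamma=2$ this gives $e=\frac43y+O(r^4)$. The equation for $q=1-s+y$ then gives $2(s-y)=\frac73y+O(r^4)$. Using also~\eqref{thetadot}, we obtain
\begin{equation}\label{center2}
k\sim4s,\qquad y\sim\tfrac6{13}s,\qquad T\to\tfrac43,\qquad \vartheta\sim\tfrac75s^2\qquad(\gamma=2).
\end{equation}
In particular $y/r^2$ and $T$ are analytic in $(r^2,\gamma)$ near $(0,2)$.

\medskip\noindent
{\it Step 2: a lower bound for $k$.} Let $\gamma=2$, and consider any interval $(0,r_*]$ on which the orbit exists and $P\geq0$. We claim that there
\begin{equation}\label{barriers}
\vartheta<\tfrac9{25}\,sk,\qquad k>k_-(s):=\frac{21s}{6+4s}.
\end{equation}
Both inequalities hold near the center, by~\eqref{center2}. Write $k=\kappa s$ and $W-u=ds$. Since $Q=W$, equation~\eqref{kdot} becomes
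\begin{equation}\label{kdot2}
\dot s=ds,\qquad \dot k=3ds+2u-k^2=s\,(3d+2-s-s\kappa^2),
\end{equation}
where $ds$ is the product of $d$ and $s$. By~\eqref{closure}, $\Xi=2qW$ and $W+P=2q^2W$. The inequality $2q\leq t+q^2/t$, with $t=1$ and $t=3/4$, gives
\[
2\Xi\leq3W+P,\qquad 12\,\Xi\leq17W+8P .
\]
Equivalently,
\begin{equation}\label{dlower}
3ds\geq2\Xi-xk-2u,\qquad 17ds\geq12\,\Xi-8xk-9u .
\end{equation}

Let $c=9/25$, and suppose that $\vartheta=csk$ at some first point. There $\Xi=k+2s-csk$, so that $3d\geq(1+(1-2c)s)\kappa+2+s$. By~\eqref{thetadot} and~\eqref{kdot2},
\[
(\vartheta-csk)^{\textstyle\cdot}=s^2\big[(2-cx)\kappa-1-c(2-s)-cd(\kappa+3)\big].
\]
Hence
\begin{align*}
-\frac{3}{s^2}(\vartheta-csk)^{\textstyle\cdot}
&\geq c\kappa^2+(8c-6)\kappa+12c+3+cs\kappa\big[(1-2c)\kappa+1-6c\big]\\
&=(1-s)\big(0.36\kappa^2-3.12\kappa+7.32\big)+s\big(0.4608\kappa^2-3.5376\kappa+7.32\big).
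\end{align*}
Both quadratics have negative discriminant, so the derivative is negative. This is impossible at a first point of equality, and the first inequality in~\eqref{barriers} follows.

Suppose next that $k=k_-(s)$ at some first point. Put $b=3+2s$, so that $\kappa=21/(2b)$ and $k_-'=63/(2b^2)$. Then
\[
(k-k_-(s))^{\textstyle\cdot}=sL(d),\qquad L(d)=(3-k_-')\,d+2-s-s\kappa^2 .
\]
The second inequality in~\eqref{dlower}, together with $\vartheta<csk$, gives
\[
d\geq d_-:=\tfrac1{17}\big[(4+3.68s)\kappa+15+4.5s\big].
\]
On the other hand $q^2\geq1/2$ and Lemma~\ref{thetalemma} give $W\leq(k+2s)/\sqrt2$, whence $d<4$. As $L$ is affine, it suffices to show that it is positive at $d=4$ and at $d=d_-$. For $0<s<1$ we have
\[
4b^2L(4)=195s+176s^2-16s^3>0,
\]
and
\begin{align*}
68b^3L(d_-)&=(-9+72s+24s^2)(174+164.28s+18s^2)\\
&\quad-17(3+2s)(-72+381s+16s^2+16s^3)\\
&=2106-5933.52s+2072.16s^2+3878.72s^3-112s^4\\
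&\geq2106-5934s+2072s^2+3766s^3 .
\end{align*}
The last cubic is convex on $[0,1]$. At $s=0.56$ its value exceeds $94$ and its slope lies in $(-71,0)$, so it is positive on $[0,1]$. Thus $(k-k_-(s))^{\textstyle\cdot}>0$, a contradiction. This proves~\eqref{barriers}.

\medskip\noindent
{\it Step 3: the orbit reaches the surface.} Still with $\gamma=2$, let $J=(-\infty,\sigma_1)$ be the maximal interval on which the orbit exists and
\[
y>0,\qquad 0<T<2,\qquad P>0 .
\]
On $J$ the function $q$ decreases and $\frac12<q^2<1$. Moreover $\rho$ increases, by~\eqref{rhodot}, so $W\geq3u$. Lemmas~\ref{declemma} and~\ref{thetalemma} give $x\geq x_*$ and upper bounds for $k$ and $W$. Since $\dot s\geq2u$ and $s<1$, the time $\sigma_1$ is finite, and the orbit extends beyond it. We show that $P=0$ at $\sigma_1$.

Consider
\[
G=\frac{(1+2q^2)(3q^2e-4y)}{q^2}=3k-\frac{10}{q}-2q+4x\Big(2+\frac1{q^2}\Big),
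\]
which tends to $0$ at the center. By~\eqref{dyn} and~\eqref{kdot2},
\[
\dot G=-\Big(\frac4{q^2}-1\Big)W+\Big(5+\frac4{q^2}\Big)u-3k^2+\dot q\,\Big(\frac{2(1-q^2)}{q^2}+\frac{8y}{q^3}\Big).
\]
As $W\geq3u$, the first two terms add up to at most $8u(1-q^{-2})\leq0$. The last term is negative on $J$. Hence
\begin{equation}\label{Gdot}
\dot G\leq-3k^2 ,
\end{equation}
and $G<0$ on $(-\infty,\sigma_1]$. Since $e\geq0$ there, it follows that $y>0$ and $T<4/3$ up to and including $\sigma_1$.

Suppose that $T=0$ at $\sigma_1$. Then $\mu:=qk-2(1-q^2)$, which is positive on $J$, vanishes at $\sigma_1$. At that point $k=2(1-q^2)/q\leq\sqrt2<k_-(3/5)$, so $x>2/5$ by~\eqref{barriers}. Using $\dot q=-qy$ and $8u=4(1-q^2)+4y(q+x)$, we find
\begin{align*}
\frac{\dot\mu}{q}&=3W-u-k^2-y(k+4q)\geq8u-k^2-y(k+4q)\\
&=\frac{4(1-q^2)(2q^2-1)}{q^2}+\frac{2y}{q}\big(2qx-(1-q^2)\big).
\end{align*}
This is positive, because $2qx>\frac25\sqrt2>\frac12\geq1-q^2$. That is a contradiction, so $P=0$ at $\sigma_1$.

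At the surface $k=u/x=s(2-s)/(2(1-s))$, and $k>k_-(s)$ becomes $2s^2-22s+15<0$. Hence
\[
s>\frac{11-\sqrt{91}}{2}>0.7303,\qquad \frac MR=\frac{1-x^2}{2}>\frac{1-0.2697^2}{2}>0.4636 .
\]
The zero of $P$ is simple, because there $\dot P=W(2x-k)<0$.

\medskip\noindent
{\it Step 4: perturbation in $\gamma$.} The orbit depends analytically on $(r^2,\gamma)$ on compact intervals. For $\gamma$ near $2$ we therefore keep the simple first zero of $\pr$, the bound $M/R>0.4636$, and the first three inequalities in~\eqref{orbitbounds}. We also keep $j(0)<-1/2$, since $j(0)=-1$ for $\gamma=2$.

It remains to prove $j>-1$. For $\gamma=2$,
\[
1+j=\frac{4-3T}{2-T}=\frac{-q^2G}{(1+2q^2)(2-T)\,y},
\]
which is positive for $r>0$. By~\eqref{Gdot} and~\eqref{center2}, it is bounded below by a positive multiple of $r^2$ near the center. Thus $\partial j/\partial(r^2)>0$ at $(r^2,\gamma)=(0,2)$. Consequently there is $r_0>0$ such that, for all $\gamma$ near $2$, the function $j$ increases on $[0,r_0]$ and exceeds $-1$ on $[r_0,R]$. For $\gamma<2$, equation~\eqref{center} gives $T(0)<2\gamma/(1+\gamma)$, which is equivalent to $j(0)>-1$. \qed

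\section{Proof of Theorem~\ref{upper}}

We first bound the tangential pressure. Consider a point where $Q>P$. There $q\neq1$, by the symmetry of $\hr$, and
\[
c_{12}^2=\frac{Q-P}{(W+Q)(1-q^2)} .
\]
So $0\leq c_{12}^2\leq1$ gives $q<1$ and $q^2(W+Q)\leq W+P$. Since $Q\leq W$, we obtain
\[
\Xi^2\geq(W+P)(W+Q)\geq2Q(Q+P).
\]
For $0\leq\xi\leq1$ we have $\sqrt{2+2\xi}\geq(7+3\xi)/5$. Taking $\xi=P/Q$ and using Lemma~\ref{thetalemma},
\begin{equation}\label{Qbound}
7Q+3P\leq5(k+2s).
\end{equation}
At a point where $Q\leq P$, inequality~\eqref{Qbound} also holds provided $2P\leq k+2s$, that is, provided
\begin{equation}\label{side}
(1-2s)k\leq4s-s^2 .
\end{equation}

We now show that the solution never reaches the set
\[
\mathcal U=\{0.25\leq s\leq0.755,\ k\geq K(s)\},\qquad K(s)=0.29+2.68s-0.7s^2 .
\]
Since $K(0.25)=0.91625>0.75+\sqrt{10}-3$, Lemma~\ref{declemma} excludes the side $s=0.25$. On the line $s=0.755$, the condition $P\geq0$ gives
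\[
k\geq u/x>1.918>K(0.755).
\]
So every point of the solution on this line belongs to $\mathcal U$. A first point of the solution in $\mathcal U$ must therefore be a limit of points with $0.25<s<0.755$ and $k<K(s)$. At such a point $k=K(s)$ and $(k-K(s))^{\textstyle\cdot}\geq0$.

On this graph~\eqref{side} holds: the right-hand side is at least $15/16$, and the left-hand side is at most $K(1/2)/2<3/4$. Hence~\eqref{Qbound} applies, and it reads
\[
7(Q-u)\leq(2+3s)K+6s+2s^2 .
\]
Since $1<K'<3$ and $W\geq Q$, equation~\eqref{kdot} gives
\[
(k-K(s))^{\textstyle\cdot}=2Q-k^2+(1-K')(W-u)\leq(3-K')(Q-u)+2u-K^2\leq-\tfrac17\,\Pi(s),
\]
where
\begin{align*}
\Pi(s)&=7(K^2-2s+s^2)-(3-K')\big[(2+3s)K+6s+2s^2\big]\\
&=0.4031-7.8448s+34.548s^2-37.688s^3+6.37s^4 .
\end{align*}
We have $\Pi(0.25)>0.03$, $\Pi'(0.25)>2$ and $\Pi(0.755)>0.02$. The function $\Pi''=69.096-226.128s+76.44s^2$ is decreasing on $[0.25,0.755]$. So $\Pi$ is increasing as long as it is convex, and concave afterwards. It is therefore positive on the whole interval. This contradicts $(k-K(s))^{\textstyle\cdot}\geq0$.

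The solution thus avoids $\mathcal U$, and in particular the line $s=0.755$. Hence $x>0.245$ and $m/r<(1-0.245^2)/2<0.47$. \qed

\section{Proof of Theorem~\ref{layered}}

The upper bound $M/R\leq C_*$ is Lemma~\ref{declemma}. We construct admissible balls approaching it.

\subsection*{The materials}

The core is the stiff fluid $\hr=\beta n^2$, where $n=n_1n_2n_3$. For it $p_i=\rho$. Both this material and~\eqref{crust} have the form
\[
\hr=\alpha(n_1^2+n_2^2+n_3^2)+\beta n^2+\text{const},\qquad \alpha\geq0,\quad \beta>0 .
\]
To find the wave speeds, use local inertial coordinates $(t,z)$ adapted to the principal axes, and write the material coordinates as $n_i(z_i+v_i)$. Up to a divergence, the part of $\hr$ which is quadratic in the displacement $v$ is
\[
\alpha\sum_in_i^2\big(|\nabla v_i|^2-(\partial_tv_i)^2\big)+\beta n^2\big((\operatorname{div}v)^2-|\partial_tv|^2\big).
\]
The squared speeds in a unit direction $\omega$ are therefore the critical values of
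\[
v\mapsto\frac{\alpha\sum_in_i^2v_i^2+\beta n^2(v\cdot\omega)^2}{\alpha\sum_in_i^2v_i^2+\beta n^2|v|^2},
\]
and these lie in $[0,1]$. In particular (v) holds in every state.

For the material~\eqref{crust},
\begin{equation}\label{crustp}
n_r^2=\frac{\pr+4n_t^2-1}{2+n_t^4},\qquad \rho=\pr+2(4n_t^2-1),\qquad \rho-\pt=4n_r^2+4n_t^2-2 .
\end{equation}
Along the states with $\pr=0$, the ratio $\lambda=\pt/\rho$ is greater than $1$ at $n_t^2=1/3$ and equals $1/9$ at $n_t^2=1/2$. So for every $\lambda\in(1/9,1)$ there is a state, with $n_t=n_\lambda$ say, in which $\pr=0$ and $\pt=\lambda\rho>0$. The inequalities (iv) are strict in this state.

\subsection*{The flow on the invariant boundary}

In the crust we take as unknowns $(s,k,n_t,\varepsilon)$, where $\varepsilon=1/(4\pi r^2)$. Then $\pr=\varepsilon(xk-u)$, and~\eqref{crustp} determines $n_r,\rho,\pt$ smoothly near $(n_t,\varepsilon)=(n_\lambda,0)$. Let a prime denote $\varepsilon\,d/d\sigma$. Equations~\eqref{dots} and~\eqref{kdot} become the autonomous system
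\begin{equation}\label{crustsys}
s'=\rho-\varepsilon u,\qquad k'=\rho+2\pt-\varepsilon(u+k^2),\qquad
n_t'=\varepsilon(n_r-xn_t),\qquad \varepsilon'=-2x\varepsilon^2 .
\end{equation}
It extends smoothly to the invariant boundary $\varepsilon=0$. There $n_t$, $\rho$ and $\pt$ are constant, and the orbit through $(s_*,k_*,n_\lambda,0)$ is the straight line
\[
k=k_*+(1+2\lambda)(s-s_*).
\]
On the limiting line $\lambda=1$ we have
\[
2P=2(xk-u)=-5x^2+2(3+V_*)x-1 .
\]
This is positive at $s=s_*$. As $s$ increases, it has its first zero at $x=x_*$, and this zero is simple.

Let $\nu>0$. Choose $\lambda<1$ so close to $1$ that, on the corresponding line, $P$ has a simple first zero at which $u>C_*-\nu$. By continuous dependence, the same is true of the orbit of~\eqref{crustsys} through $(s_*,k_*,n_\lambda,\varepsilon_1)$ for all small $\varepsilon_1>0$. Up to that zero, $(n_r,n_t)$ stays close to the chosen state, so (iv) holds. We cut off the orbit at the zero. This gives an admissible crust with inner radius $r_1=(4\pi\varepsilon_1)^{-1/2}$ and $M/R>C_*-\nu$.

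It remains to fill in the core. The system~\eqref{stiff} is invariant under dilations of $r$. We may therefore choose the central density of the regular stiff fluid solution so that it reaches $(s_*,k_*)$ at $r=r_1$. Then $m$ and $\pr$ are continuous at $r_1$. In the core, $n_rn_t^2=\sqrt{\rho/\beta}$, and~\eqref{kin} with $n_r(0)=n_t(0)$ gives
\[
n_t^3=\frac{3}{r^3}\int_0^r\frac{\sqrt{\rho/\beta}}{x}\,\bar r^2\,d\bar r .
\]
Choosing $\beta$ so that $n_t(r_1)=n_\lambda$, we obtain an admissible layered ball with $M/R>C_*-\nu$. As $\nu>0$ is arbitrary, the proof is complete. \qed

\end{document}
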